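\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Dirac operators with critical $\delta$-shell interactions]{On the spectral type and the failure of asymptotic completeness for Dirac operators with critical $\delta$-shell interactions}
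\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\delta$-shell interaction of critical strength on a smooth closed surface $\Sigma\subset\R^3$ adds an interval to the essential spectrum of the Dirac operator. We prove that for a $C^\infty$-generic surface this entire interval belongs to the absolutely continuous spectrum and that the singular spectrum is nowhere dense. For such surfaces the wave operators exist but are not complete, and the scattering operator is unitary if and only if the principal curvatures satisfy an explicit inequality. When this inequality fails, the shell captures incoming particles with positive probability. For surfaces of revolution, in contrast, the spectrum in the gap is pure point and the wave operators are complete. For every surface completeness is restored by a second scattering channel, which is generated by a pseudodifferential operator of order zero on $\Sigma$. The proofs combine this reduction with the dynamics of the curves of constant geodesic torsion.
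\end{abstract}

\maketitle

\section{Introduction}

Over the last decade Dirac operators with $\delta$-shell interactions have become a standard model for a relativistic particle in a potential concentrated near a surface. Their study began with the sphere in \cite{DES89} and was extended to general surfaces by N.~Arrizabalaga, A.~Mas, and L.~Vega in \cite{AMV14, AMV15}. For most interaction strengths these operators behave like any other compactly supported perturbation of the free Dirac operator, and their scattering theory is well understood, see \cite{BEHL18, BEHL19, BHMP20}.

The critical strengths are different. J.~Behrndt and M.~Holzmann \cite{BH20} and, independently, T.~Ourmi\`eres-Bonafos and L.~Vega \cite{OV18} proved self-adjointness in the critical electrostatic case, and it was discovered in \cite{BH20} that essential spectrum may appear in the spectral gap. B.~Benhellal and K.~Pankrashkin \cite{BP24} then showed that for a smooth surface the new essential spectrum is an interval whose length is determined by the curvature. The same interval appears in bounded domains \cite{BBHP26}; that work was prompted by a question of Y.~Aharonov on the physical interpretation of the effect. In two dimensions the interval is replaced by a point \cite{BHOP20}, whose nature is studied in \cite{BCF26}. In three dimensions the papers just mentioned describe the essential spectrum as a set. To our knowledge nothing was known about the spectral type of the interval, about the time evolution of the corresponding states, or about scattering at critical strength.

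Let us fix the setting and state the known results. The free Dirac operator with mass $m>0$ in $L^2(\R^3;\C^4)$ is
\begin{equation*}
A_0=-i\alpha\cdot\nabla+m\beta,\qquad \dom A_0=H^1(\R^3;\C^4),
\end{equation*}
and its spectrum $(-\infty,-m]\cup[m,\infty)$ is purely absolutely continuous. Let $\Sigma$ be a closed connected $C^\infty$-surface with interior $\Omega_+$, exterior $\Omega_-$, outer unit normal $\nu$, and principal curvatures $\kappa_1,\kappa_2$. For $\eta,\tau\in\R$ the operator
\begin{equation*}
A=A_0+(\eta I_4+\tau\beta)\delta_\Sigma
\end{equation*}
acts as $-i\alpha\cdot\nabla+m\beta$ in $\R^3\setminus\Sigma$ on all functions $f=f_+\oplus f_-$ in the maximal domain whose traces satisfy
\begin{equation}\label{jump}
i\alpha\cdot\nu\,(f_+|_\Sigma-f_-|_\Sigma)+\tfrac12(\eta I_4+\tau\beta)(f_+|_\Sigma+f_-|_\Sigma)=0
\end{equation}
in $H^{-1/2}(\Sigma;\C^4)$. The interaction is called critical if $\eta^2-\tau^2=4$; the electrostatic case of \cite{BH20} is $\eta=\pm2$, $\tau=0$. In the critical case we set
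\begin{equation*}
a_\Sigma=\max_\Sigma|\kappa_1-\kappa_2|,\qquad \lambda_0=-\frac{\tau m}{\eta},\qquad
I_\Sigma=\Big[\lambda_0-\frac{a_\Sigma}{2|\eta|},\,\lambda_0+\frac{a_\Sigma}{2|\eta|}\Big].
\end{equation*}
The wave operators and the scattering operator are
\begin{equation*}
W_\pm=\slim_{t\to\pm\infty}e^{itA}e^{-itA_0},\qquad S=W_+^*W_-,
\end{equation*}
and $W_\pm$ is said to be complete if its range is the absolutely continuous subspace $\mathcal H_\ac(A)$. Item (i) of the next theorem is from \cite{BEHL19, BHMP20}, and item (ii) is from \cite{BH20, OV18, B22, BP24}.

\begin{thm}\label{known}
The operator $A$ is self-adjoint and the following assertions hold:
\begin{itemize}
\item[\rm (i)] If $\eta^2-\tau^2\neq4$, then $\sigma_\ess(A)=\sigma(A_0)$ and $W_\pm$ exist and are complete. In particular, $S$ is unitary.
\item[\rm (ii)] If $\eta^2-\tau^2=4$, then $\sigma_\ess(A)=\sigma(A_0)\cup I_\Sigma$.
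\end{itemize}
\end{thm}

From now on the interaction is critical. Let $\mathfrak S$ be the Baire space of all embeddings of a fixed closed connected orientable surface into $\R^3$, with the $C^\infty$-topology. Our main result reads as follows; see Theorems~\ref{thm_channels}, \ref{thm_dense}, \ref{thm_generic}, and \ref{thm_revolution}.

\begin{thm}\label{main}
For every $\Sigma$ the wave operators $W_\pm$ exist and the spectrum of $A$ outside $[-m,m]$ is purely absolutely continuous. There is a residual set of surfaces in $\mathfrak S$ for which the following assertions hold for all $m>0$ and all critical $\eta,\tau$:
\begin{itemize}
\item[\rm (i)] $\sigma_\ac(A)=\sigma(A_0)\cup I_\Sigma$, and $A$ has neither eigenvalues nor singular continuous spectrum outside a closed nowhere dense set.
\item[\rm (ii)] Neither $W_+$ nor $W_-$ is complete.
\item[\rm (iii)] The operator $S$ is unitary if and only if
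\begin{equation}\label{threshold}
\max_\Sigma|\kappa_1-\kappa_2|\leq 2m\,(|\eta|-|\tau|).
\end{equation}
If \eqref{threshold} fails, then there is an incoming state $g$ such that for every bounded neighborhood $O$ of $\Sigma$
\begin{equation}\label{capture}
\lim_{t\to+\infty}\int_O|e^{-itA}W_-g|^2\,dx=\|g\|^2-\|Sg\|^2>0.
\end{equation}
\end{itemize}
If $\Sigma$ is a surface of revolution, then the spectrum of $A$ in $[-m,m]$ is pure point, $W_\pm$ are complete, and $S$ is unitary.
\end{thm}

For $\eta=\pm2$ condition \eqref{threshold} is $\max|\kappa_1-\kappa_2|\leq4m$. Since $O$ in \eqref{capture} is arbitrary, a positive part of the wave collapses onto $\Sigma$. Such local absorption is known from D.~B.~Pearson's example \cite{P75} of a specially designed singular potential for the Schr\"odinger operator. Here it occurs for constant couplings and for typical smooth surfaces. Items (ii) and (iii) also hold under an explicit non-degeneracy condition, which covers almost all ellipsoids with three different axes; cf.\ Proposition~\ref{prop_explicit} and Remark~\ref{rem_ellipsoid}.

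The states missed by $W_\pm$ can be described for every $\Sigma$. We construct a self-adjoint pseudodifferential operator $P$ of order zero in $L^2(\Sigma;\C^2)$ with $\sigma_\ess(P)=I_\Sigma$ and an isometry $J$ such that each $f\in\mathcal H_\ac(A)$ satisfies
\begin{equation*}
e^{-itA}f=e^{-itA_0}g_\pm+Je^{-itP}\psi_\pm+o(1),\qquad t\to\pm\infty,
\end{equation*}
with unique $g_\pm\in L^2(\R^3;\C^4)$ and $\psi_\pm\in\mathcal H_\ac(P)$. The construction uses the $\gamma$-field and the Weyl function from \cite{BH20} and a symbol computed in \cite{BP24}. The classical trajectories of $P$ are the curves of constant geodesic torsion on $\Sigma$.

For scalar operators of order zero, Y.~Colin de Verdi\`ere and L.~Saint-Raymond \cite{CS20, C20} showed by means of escape functions and Mourre theory that Morse--Smale dynamics leads to absolutely continuous spectrum; see also \cite{DZ19}. We adapt their argument to $P$ and $A$. The main difficulty is to verify the dynamical hypothesis, since only the surface may be perturbed and not the symbol. We follow the scheme of Peixoto's density theorem \cite{Pe62, PdM82}, which C.~Gutierrez and J.~Sotomayor \cite{GS83} carried out for lines of curvature in the $C^2$-topology. It requires a $C^\infty$-small local deformation of $\Sigma$ that pushes all trajectories to the same side. We obtain one from the second order effect of a fine corrugation.

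Section~\ref{sec_tools} collects the abstract tools. The operators $P$ and $J$ are constructed in Section~\ref{sec_effective}, and the curves of constant geodesic torsion are studied in Section~\ref{sec_curves}. The spectral and scattering results are proved in Section~\ref{sec_main}.

\subsection*{Notations}
We use the Dirac matrices $\alpha_j=\left(\begin{smallmatrix}0&\sigma_j\\ \sigma_j&0\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}I_2&0\\0&-I_2\end{smallmatrix}\right)$, where $\sigma_j$ are the Pauli matrices. The spectral measure of a self-adjoint operator $B$ is $E_B$, and $E_B^\ac$ is the projection onto $\mathcal H_\ac(B)$. We write $\Psi^n$ for the classical pseudodifferential operators of order $n$ on $\Sigma$ with matrix coefficients.

The second fundamental form is $\II(v,w)=-d\nu(v)\cdot w$, and covectors are identified with tangent vectors. For $(x,\xi)\in T^*\Sigma\setminus0$ we set $N=\xi/|\xi|$, $T=N\times\nu$, and
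\begin{equation}\label{def_p}
p(x,\xi)=\II(T,N)=(\kappa_1-\kappa_2)\frac{\xi_1\xi_2}{|\xi|^2},
\end{equation}
where $\xi_1,\xi_2$ are the components in a positively oriented principal frame. This is the geodesic torsion of a curve with tangent $T$. The Hamiltonian vector field of $p$ is $H_p=\partial_\xi p\,\partial_x-\partial_xp\,\partial_\xi$, and $\{p,k\}=H_pk$.

\section{Wave operators, positive commutators, and flows on surfaces}\label{sec_tools}

In this section we state some known results in the form in which they are applied later. The first one is a standard consequence of Pearson's trace class theorem.

\begin{prop}\label{prop_pearson}
Let $A$ and $B$ be self-adjoint operators in two Hilbert spaces and let $\mathcal J$ be a bounded operator with $\mathcal J\dom B\subset\dom A$. Assume that $\mathcal V=A\mathcal J-\mathcal JB$ is bounded and $B$-compact. Assume also that for all bounded intervals $\Delta$ the operator $\mathcal VE_B(\Delta)$ is of trace class and that $(\mathcal J^*\mathcal J-1)E_B(\Delta)$ and $(\mathcal J\mathcal J^*-1)E_A(\Delta)$ are compact. Then the following assertions hold:
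\begin{itemize}
\item[\rm (i)] $\phi(A)-\mathcal J\phi(B)\mathcal J^*$ is compact for all $\phi\in C_c(\R)$.
\item[\rm (ii)] The limits $\slim_{t\to\pm\infty}e^{itA}\mathcal Je^{-itB}E_B^\ac$ exist and map $\mathcal H_\ac(B)$ unitarily onto $\mathcal H_\ac(A)$.
\end{itemize}
\end{prop}

\begin{proof}
For non-real $z$ the operator $(A-z)^{-1}\mathcal J-\mathcal J(B-z)^{-1}=-(A-z)^{-1}\mathcal V(B-z)^{-1}$ is compact. By the Stone--Weierstrass theorem so is $\phi(A)\mathcal J-\mathcal J\phi(B)$, and (i) follows. Pearson's theorem \cite[Theorem~XI.7]{RS79} gives the wave operators for the pair $(A,B)$ with identification $\mathcal JE_B(\Delta)$ and for the pair $(B,A)$ with identification $E_B(\Delta)\mathcal J^*$. If $\Delta'$ is a compact interval in the interior of $\Delta$, then $(1-E_B(\Delta))\mathcal J^*E_A(\Delta')$ is compact. Hence the wave operators with identifications $\mathcal J$ and $\mathcal J^*$ exist. They are adjoint to each other, and by the last two assumptions both are isometric on the absolutely continuous subspaces.
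\end{proof}

We use Mourre's theorem \cite{M81}, \cite[Chapter~7]{ABG96} in the following special case.

\begin{thm}\label{thm_mourre}
Let $A$ and $B$ be self-adjoint. Assume that $e^{isB}$ preserves $\dom A$ and that $s\mapsto e^{-isB}Ae^{isB}-A$ is a function of class $C^2$ in the norm of bounded operators, with derivative $i[A,B]$ at $s=0$. Let $\Delta$ be an open interval such that
\begin{equation*}
E_A(\Delta)\,i[A,B]\,E_A(\Delta)\geq\delta E_A(\Delta)+\mathcal K
\end{equation*}
with $\delta>0$ and $\mathcal K$ compact. Then $A$ has no singular continuous spectrum in $\Delta$, and its eigenvalues do not accumulate in $\Delta$.
\end{thm}

Next let $X$ be a smooth vector field on a closed oriented surface, and assume that all zeros of $X$ are hyperbolic. A \emph{connection} is an orbit that is both a stable and an unstable separatrix of saddles. Orbits that run close to a stable separatrix on its left leave the saddle on the left of an unstable separatrix, called its \emph{left successor}. Right successors are defined likewise. A \emph{polycycle} is a periodic sequence of connections in which each is the left successor of the previous one, or each is the right successor. A closed orbit has a return map on both sides and a polycycle has one on the corresponding side. We call a point \emph{recurrent} if it lies in its own $\alpha$- and $\omega$-limit sets and is neither a zero nor a point of a closed orbit.

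The following facts are classical. Item (i) is the Poincar\'e--Bendixson--Maier theorem, see \cite[Chapter~2]{ABZ96}, and the other items can be found in \cite[Chapter~4, \S2]{PdM82}.

\begin{prop}\label{prop_flows}
For a vector field $X$ as above the following assertions hold:
\begin{itemize}
\item[\rm (i)] A half-orbit converges to a zero, or is closed, or spirals onto a closed orbit or a polycycle, or has a recurrent point in its limit set.
\item[\rm (ii)] Through each recurrent point there is a closed curve transversal to $X$.
\item[\rm (iii)] If a recurrent point lies in a component that contains a zero, then some stable separatrix and some unstable separatrix accumulate at it.
\item[\rm (iv)] If all closed orbits are hyperbolic and there are neither connections nor recurrent points, then $X$ is a Morse--Smale field.
\end{itemize}
\end{prop}

\section{The effective operator on the shell}\label{sec_effective}

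In this section we construct a subspace of $\dom A$ which is invariant up to a trace class error and on which $A$ acts as a pseudodifferential operator of order zero.

Let $T_{\max}$ be the maximal Dirac operator in $\R^3\setminus\Sigma$, and for $k\geq0$ set
\begin{equation*}
\gamma_k\varphi=A_0^{-k-1}(\varphi\,\delta_\Sigma).
\end{equation*}
We recall from \cite[Section~4]{BH20} that each $f\in\dom T_{\max}$ has a unique decomposition
\begin{equation}\label{decomposition}
f=f_0+\gamma_0\varphi,\qquad f_0\in H^1(\R^3;\C^4),\quad\varphi\in H^{-1/2}(\Sigma;\C^4),
\end{equation}
which is continuous in the graph norm. Here $T_{\max}f=A_0f_0$ and $\varphi=i\alpha\cdot\nu(f_+|_\Sigma-f_-|_\Sigma)$. The mean of the two traces is $f_0|_\Sigma+M_0\varphi$, where $M_0$ is the value of the Weyl function at zero. Moreover, $\gamma_0$ maps $H^{1/2}(\Sigma;\C^4)$ boundedly into $H^1(\R^3\setminus\Sigma;\C^4)$.

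In $2\times2$ blocks one has $M_0=\left(\begin{smallmatrix}mK&C\\ C&-mK\end{smallmatrix}\right)$, where $K$ and $C$ are the operators on $\Sigma$ with the convolution kernels
\begin{equation*}
\frac{e^{-m|x|}}{4\pi|x|}\qquad\text{and}\qquad(1+m|x|)\,\frac{e^{-m|x|}}{4\pi|x|^3}\,i\sigma\cdot x.
\end{equation*}
Set $a=(\eta-\tau)/4$ and $b=(\eta+\tau)/4$, so that $ab=1/4$. Since $(\eta+\tau\beta)(\eta-\tau\beta)=4$, condition \eqref{jump} becomes
\begin{equation}\label{bc}
f_0|_\Sigma+\Theta\varphi=0,\qquad\Theta=\begin{pmatrix}a+mK&C\\ C&b-mK\end{pmatrix}.
\end{equation}

For $k\geq1$ let $M_k\varphi=(\gamma_k\varphi)|_\Sigma$. The operator $A_0^{-k-1}$ is a classical pseudodifferential operator of order $-k-1<-1$ in $\R^3$, and hence $M_k\in\Psi^{-k}$; cf.\ \cite[Chapter~7, \S11]{T11}. Clearly
\begin{equation}\label{gram}
\gamma_k^*\gamma_l=M_{k+l+1},\qquad M_1=KI_4.
\end{equation}
In particular, $\gamma_k:H^{-k-1/2}(\Sigma;\C^4)\to L^2(\R^3;\C^4)$ is bounded.

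The following facts are proved in \cite[Sections~2 and~3]{BP24}. The operator $K\in\Psi^{-1}$ is invertible and has the principal symbol $1/(2|\xi|)$. The operator $C\in\Psi^0$ has the principal symbol $\sigma\cdot\xi/(2|\xi|)$, and $(C\,\sigma\cdot\nu)^2+\frac14\in\Psi^{-2}$. Finally, $\mathcal A=(\sigma\cdot\nu)C+C(\sigma\cdot\nu)$ belongs to $\Psi^{-1}$ and has the principal symbol $\varsigma\,p\,\sigma\cdot\nu/(2|\xi|)$. Here $p$ is given by \eqref{def_p}, and the fixed sign $\varsigma=\pm1$ depends only on the sign convention for the curvatures. Since $C(\sigma\cdot\nu)\mathcal A=C^2+(C\,\sigma\cdot\nu)^2$, we conclude that
\begin{equation}\label{symbol}
C^2-\tfrac14\in\Psi^{-1}\quad\text{has the principal symbol}\quad\frac{p\,\omega}{4|\xi|},\qquad\omega:=\varsigma\,\frac{\sigma\cdot\xi}{|\xi|}.
\end{equation}
The matrix $\omega$ is Hermitian and has the eigenvalues $1$ and $-1$.

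By a \emph{cutoff} we mean a real function $j\in C^\infty(\R^3)$ that vanishes near $\Sigma$ and equals one outside a ball.

\begin{thm}\label{thm_effective}
There are a self-adjoint operator $P\in\Psi^0$ in $L^2(\Sigma;\C^2)$ and an isometry $J:L^2(\Sigma;\C^2)\to L^2(\R^3;\C^4)$ with the following properties:
\begin{itemize}
\item[\rm (i)] The principal symbol of $P$ is $\lambda_0+\eta^{-1}p\,\omega$. In particular, $\sigma_\ess(P)=I_\Sigma$.
\item[\rm (ii)] $\ran J\subset\dom A$, and $R=AJ-JP$ satisfies $J^*R=0$ and extends to a bounded operator from $H^{-3}(\Sigma;\C^2)$ to $L^2(\R^3;\C^4)$. In particular, $R$ is of trace class.
\item[\rm (iii)] For each cutoff $j$ the operators $jJ$ and $(1-j^2-JJ^*)(A-i)^{-1}$ are compact.
\item[\rm (iv)] If a rotation preserves $\Sigma$, then $P$ and $J$ commute with its action on spinors.
\end{itemize}
\end{thm}

\begin{proof}
{\it Step 1.} We find $Y,F\in\Psi^0$, acting on $\C^2$-valued functions, such that $Q=\binom{Y}{1}$ satisfies
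\begin{equation}\label{root}
\mathcal E:=\Theta Q+\sum_{k=1}^3M_kQF^k\in\Psi^{-4}.
\end{equation}
Let $\mathcal E_1,\mathcal E_2$ be the two rows of $\mathcal E$ and put $\mathcal E'=a\mathcal E_2-C\mathcal E_1$. Then
\begin{align*}
\mathcal E_1&=aY+C+KY(F+m)+\dots,\\
\mathcal E'&=\tfrac14-C^2+aK(F-m)-CKY(F+m)+\dots,
\end{align*}
where the dots stand for the terms that contain $M_2$ or $M_3$. If $Y+a^{-1}C\in\Psi^{-1}$, then $-CKY=bK$ modulo $\Psi^{-2}$. As $a+b=\eta/2$ and $b-a=\tau/2$, it follows that
\begin{equation*}
\mathcal E'=\tfrac14-C^2+\tfrac\eta2K(F-\lambda_0)\quad\text{modulo }\Psi^{-2}.
\end{equation*}
We start with
\begin{equation*}
Y=-a^{-1}C,\qquad F=\lambda_0+\tfrac2\eta K^{-1}\big(C^2-\tfrac14\big).
\end{equation*}
By \eqref{symbol} the operator $F\in\Psi^0$ has the principal symbol in (i), and we have $\mathcal E_1\in\Psi^{-1}$ and $\mathcal E'\in\Psi^{-2}$.

Suppose that $\mathcal E_1\in\Psi^{-n}$ and $\mathcal E'\in\Psi^{-n-1}$ for some $n\geq1$. Replacing $Y$ by $Y-a^{-1}\mathcal E_1$ puts $\mathcal E_1$ into $\Psi^{-n-1}$ and keeps $\mathcal E'$ in $\Psi^{-n-1}$. With the new $\mathcal E'$ we then add $F'=-\frac2\eta K^{-1}\mathcal E'\in\Psi^{-n}$ to $F$. This keeps $\mathcal E_1$ in $\Psi^{-n-1}$ and changes $\mathcal E'$ by $\frac\eta2KF'$ modulo $\Psi^{-n-2}$, so that $\mathcal E'\in\Psi^{-n-2}$. Three such steps give \eqref{root}. They do not affect the principal symbols of $Y$ and $F$.

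\smallskip\noindent
{\it Step 2.} Define $J_0:H^{-1/2}(\Sigma;\C^2)\to L^2(\R^3;\C^4)$ by
\begin{equation*}
J_0=\sum_{k=0}^3\gamma_kQF^k-\gamma_1K^{-1}\mathcal E.
\end{equation*}
In the decomposition \eqref{decomposition} of $f=J_0\psi$ we have $\varphi=Q\psi$ and
\begin{equation*}
f_0|_\Sigma=\sum_{k=1}^3M_kQF^k\psi-\mathcal E\psi=-\Theta Q\psi.
\end{equation*}
Thus $J_0$ is injective, and $\ran J_0\subset\dom A$ by \eqref{bc}. From $T_{\max}\gamma_0=0$ and $T_{\max}\gamma_k=\gamma_{k-1}$ we obtain
\begin{equation*}
R_0:=AJ_0-J_0F=-\gamma_3QF^4-\gamma_0K^{-1}\mathcal E+\gamma_1K^{-1}\mathcal EF.
\end{equation*}
By \eqref{gram} this operator is bounded from $H^{-7/2}$ to $L^2$, and $J_0^*R_0\in\Psi^{-4}$. Also by \eqref{gram}, $G=J_0^*J_0$ belongs to $\Psi^{-1}$ and has the scalar principal symbol $(1+b/a)/(2|\xi|)>0$. It is nonnegative and injective, so $G^{\pm1/2}\in\Psi^{\mp1/2}$ have scalar principal symbols by Seeley's theorem \cite{S67}. Hence $J=J_0G^{-1/2}$ is an isometry, and
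\begin{equation*}
P:=J^*AJ=G^{1/2}FG^{-1/2}+G^{-1/2}J_0^*R_0G^{-1/2}\in\Psi^0
\end{equation*}
is self-adjoint and has the same principal symbol as $F$. Its essential spectrum consists of the eigenvalues $\lambda_0\pm p/\eta$ of this symbol, which proves (i). Since $R=(1-JJ^*)R_0G^{-1/2}$ and the embedding of $L^2(\Sigma)$ into $H^{-3}(\Sigma)$ is of trace class, (ii) holds. All operators were built from $K$, $C$, $M_k$, and $\gamma_k$, which gives (iv).

\smallskip\noindent
{\it Step 3.} The kernel of $j\gamma_k$ is smooth and decays exponentially together with its derivatives. Hence $jJ_0$ and $jJ$ are compact. Let $f\in\dom A$ be decomposed as in \eqref{decomposition} with $\varphi=(\varphi_1,\varphi_2)^\top$. The first row of \eqref{bc} shows that $a\varphi_1+C\varphi_2\in H^{1/2}$, and so $\varphi-Q\varphi_2\in H^{1/2}$. Therefore $f\mapsto g=f-J_0\varphi_2$ is bounded from $\dom A$ to $H^1(\R^3\setminus\Sigma;\C^4)$. Now
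\begin{equation*}
(1-j^2-JJ^*)f=-j^2J_0\varphi_2+(1-j^2)g-JJ^*(1-j)g-J(jJ)^*g.
\end{equation*}
Since $1-j$ has compact support, each term on the right is a compact function of $f\in\dom A$. This proves (iii).
\end{proof}

\section{Curves of constant geodesic torsion}\label{sec_curves}

This section is devoted to the Hamiltonian flow of the function $p$ in \eqref{def_p}. Our aim is to show that for a generic surface most levels of $p$ have the following property.

\begin{definition}
A number $c\in\R$ is an {\rm escape level} of $\Sigma$ if there is a real function $k\in C^\infty(T^*\Sigma\setminus0)$, positively homogeneous of degree one, such that $H_pk>0$ on $\{p=c\}$.
\end{definition}

Since $p$ and $H_pk$ are functions on the compact cosphere bundle $S^*\Sigma$, this is an open condition on the pair $(\Sigma,c)\in\mathfrak S\times\R$.

On $S^*\Sigma$ let $\partial_\theta$ be the generator of the rotation of the frame $(T,N)$, and let $\widehat T,\widehat N$ be the horizontal lifts of $T,N$. Then $[\partial_\theta,\widehat T]=\widehat N$, $\partial_\theta p=\II(N,N)-\II(T,T)$, and $\partial_\theta^2p=-4p$. The field $|\xi|H_p$ projects to
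\begin{equation*}
X=(\widehat Tp)\,\partial_\theta-(\partial_\theta p)\,\widehat T.
\end{equation*}
Fix $c\neq0$. If $c$ is a regular value of $p$, then $Z=\{p=c\}\subset S^*\Sigma$ is a closed surface, possibly empty or disconnected. We orient it as the boundary of $\{p<c\}$ and regard $X$ as a vector field on $Z$. The next result is proved in \cite[Section~6]{C20} for all symbols of degree zero on a surface. It corresponds to a theorem of Giroux on convex surfaces in contact manifolds \cite{G91}.

\begin{thm}\label{thm_cdv}
If $c$ is a regular value of $p$ and $X$ is a Morse--Smale field on $Z$, then $c$ is an escape level.
\end{thm}

Let $\pi:Z\to\Sigma$ be the projection and let $D=\{|\kappa_1-\kappa_2|>2|c|\}$. At each point of $D$ there are two tangent lines with geodesic torsion $c$, and $\partial_\theta p$ has opposite signs on them. Thus $\pi$ is a four-sheeted covering over $D$, and it maps the orbits of $X$ onto the integral curves of two transversal line fields. The rest of $Z$ is the set $\{\partial_\theta p=0\}$. There $X\partial_\theta p=-4c\,\widehat Tp$, so a nonconstant orbit meets this set only at isolated times. The involution $\xi\mapsto-\xi$ maps $X$ to $-X$. Two different orbits which are not exchanged by this involution have projections with at most countably many common points.

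We first show that zeros and closed orbits can be made hyperbolic.

\begin{lem}\label{lem_hyperbolic}
Let $c\neq0$. Then the following assertions hold:
\begin{itemize}
\item[\rm (i)] For an open and dense set of surfaces $c$ is a regular value of $p$ and all zeros of $X$ are hyperbolic.
\item[\rm (ii)] If $c$ is a regular value for $\Sigma$, then for almost all $\rho$ close to $1$ all closed orbits belonging to the dilated surface $\rho\Sigma$ are hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\Sigma$ as the graph of $h(u,v)$ over a tangent plane, with axes along $T$ and $N$. At the origin
\begin{equation*}
(p,\ \partial_\theta p,\ \widehat Tp,\ \widehat Np)=(h_{uv},\ h_{vv}-h_{uu},\ h_{uuv},\ h_{uvv}).
\end{equation*}
These four numbers vary independently if $\Sigma$ is replaced by the normal graphs of small cubic polynomials on $\R^3$. By parametric transversality, for almost all such polynomials $(p-c,\partial_\theta p,\widehat Tp,\widehat Np)$ has no zero on the three-dimensional manifold $S^*\Sigma$, and $(p-c,\partial_\theta p,\widehat Tp)$ has only non-degenerate zeros. Then $c$ is a regular value and the zeros of $X$ on $Z$ are non-degenerate. The trace of the linearization at a zero is $[\partial_\theta,\widehat T]p=\widehat Np\neq0$, so they are hyperbolic. Openness is clear.

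(ii) Each closed orbit has a transversal that lies over a curve in $D$. Let $y$ be a parameter on this curve and let $\Pi(y,c')$ be the return map on the nearby level $c'$. Consider the trajectories $(x(s),\xi(s))$ of $H_p$ on the levels $c'$ that start over a fixed point of the curve. Hamilton's equations and Euler's identity $\xi\cdot\partial_\xi p=0$ give
\begin{equation*}
\partial_s(\xi\cdot\partial_{c'}x)=\partial_s\xi\cdot\partial_{c'}x-\partial_{c'}\xi\cdot\partial_sx=-\partial_{c'}\big(p(x,\xi)\big)=-1.
\end{equation*}
At the return time $s_0>0$ we thus have $\xi\cdot\partial_{c'}x=-s_0$. The dependence of $s_0$ on $c'$ does not contribute, as $\xi\cdot\partial_sx=0$. Hence $\partial_{c'}\Pi\neq0$. Now Sard's theorem, applied to the function $c'$ on the curve $\{\Pi(y,c')=y\}$, shows that for almost all $c'$ the fixed points of $\Pi(\cdot,c')$ are hyperbolic. Countably many return maps account for all closed orbits on the levels near $c$. Finally, the level $c$ of $\rho\Sigma$ corresponds to the level $\rho c$ of $\Sigma$.
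\end{proof}

Next we study local deformations. Near a point of $D$ write $\Sigma$ as the graph of $h(u,v)$, and suppose that one of the two families of curves is given by $dv/du=\mathsf s(\nabla h,\nabla^2h)$. Let $y$ be a first integral with $\partial_vy>0$. On the graph of $h+f$ the curves of geodesic torsion $c$ satisfy
\begin{equation}\label{ode}
\frac{dy}{du}=\Phi[f]:=\partial_vy\cdot\big(\mathsf s(\nabla(h+f),\nabla^2(h+f))-\mathsf s(\nabla h,\nabla^2h)\big).
\end{equation}
For $f$ with compact support let $\mathsf m(f)(y)$ be the first variation of the total change of $y$ along a curve. It is the integral with respect to $u$ of the linearization of $\Phi$. In the coordinates $(u,y)$, integration by parts gives smooth functions $a_0,a_1,a_2$ such that
\begin{equation}\label{melnikov}
\mathsf m(f)(y)=\sum_{l=0}^2\int a_l(u,y)\,\partial_y^lf(u,y)\,du.
\end{equation}

\begin{lem}\label{lem_nondegenerate}
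The functions $a_0,a_1,a_2$ do not all vanish on a nonempty open set.
\end{lem}

\begin{proof}
Consider a curve of the family, with arc length $s$ and Darboux frame $(T,N,\nu)$, and identify its normal plane with $\C$ through $(N,\nu)\mapsto(1,i)$. Its curvature vector is $\kappa=k_g+ik_n$, and the normal connection is $\mathcal D=\partial_s+ic$. Let the curve move with normal velocity $w=g+if$, and let $e=\dot N\cdot\nu$. Here a dot denotes the variation, and a prime will denote $\partial_s$. Then $\dot T=\mathcal Dw$, the arc length element varies at the relative rate $-\Re(\bar\kappa w)$, and differentiation of the frame equations gives
\begin{equation}\label{variation}
\dot\kappa=\mathcal D^2w+\big(\Re(\bar\kappa w)-ie\big)\kappa,\qquad
\dot c=e'+\Im(\bar\kappa\,\mathcal Dw)+c\Re(\bar\kappa w).
\end{equation}
If the curve stays on a surface that moves with normal velocity $f$, then $e=k_Ng+\partial_Nf$, where $k_N=\II(N,N)$. The condition $\dot c=0$ becomes
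\begin{equation}\label{linearized}
(k_N-k_n)g'+(k_N'+2ck_g)g+(\partial_Nf)'+k_gf'+2ck_nf=0,
\end{equation}
and $k_N-k_n=\partial_\theta p\neq0$. Let $\mu>0$ solve $(k_N-k_n)\mu'=(k_n'+2ck_g)\mu$. Then the total change of $\mu(k_N-k_n)g$ along the curve is
\begin{equation*}
\int\Big(\mu'\,\partial_Nf+\big((\mu k_g)'-2c\mu k_n\big)f\Big)\,ds.
\end{equation*}

Assume that $a_0=a_1=a_2=0$ in an open set. To first order, a vertical deformation is a normal deformation up to a positive factor and a reparametrization. Hence the last integral vanishes for all $f$ supported in this set. Since $f$ and $\partial_Nf$ are arbitrary along the curve, we get $\mu'=0$, that is, $k_n'=-2ck_g$, and then $k_g'=2ck_n$. In other words,
\begin{equation}\label{helix}
\kappa'+2ic\kappa=0
\end{equation}
for all curves of the family in the open set.

We now vary a curve through its neighbors, so that $f=0$ and $g>0$. By \eqref{linearized} we have $e'=k_ng'-2ck_gg$. The variation of \eqref{helix} is $(\partial_s+2ic)\dot\kappa+k_gg\,\kappa'=0$. Inserting \eqref{variation} and using \eqref{helix} we obtain
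\begin{equation*}
(\partial_s+2ic)(\partial_s+ic)^2g+|\kappa|^2g'+2ck_n\kappa\,g=0.
\end{equation*}
As $c\neq0$, the imaginary and the real part read
\begin{equation*}
2g''=(c^2-k_n^2)g,\qquad g'''+(|\kappa|^2-5c^2)g'-k_nk_n'g=0.
\end{equation*}
By \eqref{helix}, $|\kappa|$ is constant and $k_n=|\kappa|\cos(2cs+s_0)$. The first equation shows that $g$ extends to an entire function of $s$. Eliminating $g'''$ gives $(q^2g)'=0$, where $q=2|\kappa|^2-9c^2-k_n^2\not\equiv0$. Hence $q$ has no complex zeros, and this forces $\kappa=0$. But then $g$ is a positive constant, in contradiction to $2g''=c^2g$.
\end{proof}

The next proposition provides the deformations that are used below. If $\Sigma$ is changed slightly in a small disc $U\subset D$, then the new surface $Z$ is identified with the old one by means of the four sheets over $U$.

\begin{prop}\label{prop_twist}
Let $U$ be a neighborhood of $x_0\in D$ and let $r\geq5$. There are smooth surfaces $\Sigma_t$, $0\leq t\leq t_0$, which depend continuously on $t$ in $C^r$ and satisfy $\Sigma_0=\Sigma$, and there are disjoint flow boxes of $X$ in $\pi^{-1}(U)$, centered at the four points over $x_0$, such that the following assertions hold:
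\begin{itemize}
\item[\rm (i)] The field $X_t$ of $\Sigma_t$ equals $X$ outside a compact subset of the interiors of the boxes.
\item[\rm (ii)] In each box label the orbits of $X$ by a coordinate $y$ which vanishes at the center and increases to the left. An orbit of $X_t$ that enters at $y$ leaves at $\Lambda_t(y)\geq y$, and $\Lambda_t(0)>0$ for $t>0$.
\end{itemize}
The same statement holds with right in place of left.
\end{prop}

We call such a family a \emph{left} (or \emph{right}) \emph{twist} at any of the points over $x_0$.

\begin{proof}
{\it Step 1.} Write $\Sigma$ as the graph of $h(u,v)$ over the tangent plane at $x_0$. Where $\nabla h=0$, the slopes $\mathsf s$ of the lines with geodesic torsion $c$ solve
\begin{equation*}
(h_{uv}+c)\mathsf s^2-(h_{vv}-h_{uu})\mathsf s-(h_{uv}-c)=0.
\end{equation*}
The discriminant at $x_0$ is $\mathsf d=(\kappa_1-\kappa_2)^2-4c^2>0$. If $h_{uv}\neq-c$, the two roots satisfy
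\begin{equation}\label{convexity}
\frac{\partial^2\mathsf s_i}{\partial h_{uu}^2}=\varsigma_i\,\frac{2(h_{uv}-c)}{\mathsf d^{3/2}},\qquad\varsigma_1=1,\quad\varsigma_2=-1.
\end{equation}
When the axes are rotated, $h_{uv}(0)$ takes all values of modulus at most $|\kappa_1-\kappa_2|/2$, and this bound exceeds $|c|$. We may therefore assume that $h_{uv}(0)\neq-c$ and that $h_{uv}(0)-c$ has a prescribed sign, say positive. Then the left side of \eqref{convexity} has the sign $\varsigma_i$ in a neighborhood of $x_0$.

Let $y_i$, $\Phi_i$, and $\mathsf m_i$ be the objects in \eqref{ode} and \eqref{melnikov} for the $i$-th family, with $y_i(x_0)=0$. The pair $(y_1,y_2)$ is a coordinate system. We take small boxes that project onto rectangles in the coordinates $(u,y_i)$. Let $\Lambda^i$ be the map that sends the value of $y_i$ on a perturbed curve before the deformation to its value behind the deformation, in the direction of increasing $u$. It suffices to achieve
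\begin{equation}\label{goal}
\varsigma_i(\Lambda^i(y)-y)\geq0,\qquad\text{with strict inequality at }y=0.
\end{equation}
Indeed, then the curves of the first family are displaced to the left in the $(u,v)$-plane, in whichever direction they are traversed, and those of the second family are displaced to the right. The sign of $\partial_\theta p$ differs for the two families, so $\pi$ preserves the orientation over one of them and reverses it over the other. In $Z$ the displacement thus goes to the same side in all four boxes. The other sign of $h_{uv}(0)-c$ gives the other side.

\smallskip\noindent
{\it Step 2.} We construct a function that will control the curves near the edges of the deformation. Fix a small $\rho>0$. In the rectangle $2\rho<y_1<3\rho$, $|y_2|<\rho$, let $l$ be the largest index such that the coefficient $a_l$ of $\mathsf m_1$ does not vanish identically; it exists by Lemma~\ref{lem_nondegenerate}. Choose a point $(u,y_1)=(u_*,y_*)$ of the rectangle with $a_l\neq0$. Let $\psi\geq0$ be a narrow bump function at $u_*$. Let $g$ be smooth, supported in a short interval with right endpoint $y_*$, and equal to $e^{-1/d}$ for small $d=y_*-y_1>0$. Since $|g^{(n)}|\sim d^{-2n}e^{-1/d}$, the term with $a_l$ dominates in \eqref{melnikov}. For a suitable sign, $f=\pm\psi(u)g(y_1)$ therefore satisfies $\mathsf m_1(f)\geq\mathrm{const}\cdot e^{-1/d}>0$ for small $d$.

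We repeat this in the opposite rectangle, and in the two corresponding rectangles for the second family with the reverse sign. Let $f_0$ be the sum of the four functions. There are open intervals $I_1,I_2\supset[-2\rho,2\rho]$ such that $\supp f_0\subset\overline{I_1}\times\overline{I_2}$ and
\begin{equation}\label{edge}
\varsigma_i\mathsf m_i(f_0)\geq\mathrm{const}\cdot e^{-1/d},\qquad|\nabla^nf_0|\leq C_nd^{-2n}e^{-1/d},
\end{equation}
whenever $y_i\in I_i$ has a sufficiently small distance $d$ from an endpoint.

\smallskip\noindent
{\it Step 3.} Choose compact intervals $I_i'\subset I_i$ such that \eqref{edge} holds in $I_i\setminus I_i'$, and choose a real function $\chi\in C_c^\infty(I_1\times I_2)$ that is positive on $I_1'\times I_2'$. Set
\begin{equation*}
\mathsf q_i(y)=\frac14\int\partial_vy_i\,\frac{\partial^2\mathsf s_i}{\partial h_{uu}^2}\,\chi^2\,du,
\end{equation*}
where the integral is taken along $y_i=y$. By \eqref{convexity} we have $\varsigma_i\mathsf q_i\geq0$, with strict inequality on $I_i'$. Fix $\delta>0$ so small that $\varsigma_i(\mathsf q_i+\delta\,\mathsf m_i(f_0))>0$ on $I_i$ for $i=1,2$. For large $k$ define
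\begin{equation*}
f_k=k^{-r-1}\chi\cos(ku)+\delta\varepsilon^2f_0,\qquad\varepsilon=k^{1-r}\leq k^{-1}.
\end{equation*}
Let $\Sigma_t$ be the graph of $h+f_{1/t}$. This family tends to $\Sigma$ in $C^r$ as $t\to0$, and (i) holds.

Taylor's formula gives $\Phi_i[f_k]=\varepsilon\phi_1+\varepsilon^2\phi_2+O(\varepsilon^2/k)$. Here $\phi_1$ is a combination of $\cos ku$ and $\sin ku$ whose coefficients are smooth, compactly supported functions of $(u,y_i)$ and polynomials in $1/k$. The function $\phi_2$ is the sum of
\begin{equation*}
\tfrac12\,\partial_vy_i\,\frac{\partial^2\mathsf s_i}{\partial h_{uu}^2}\,\chi^2\cos^2(ku)
\end{equation*}
and the linearization of $\Phi_i$ applied to $\delta f_0$. The phase depends only on $u$, so the derivative of $\phi_1$ with respect to $y_i$ is bounded uniformly in $k$. A solution of \eqref{ode} with initial value $y$ stays within $O(\varepsilon)$ of $y$, and then one integration by parts shows that it stays within $O(\varepsilon/k)$. Consequently
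\begin{equation*}
\Lambda^i(y)-y=\varepsilon\int\phi_1(u,y)\,du+\varepsilon^2\int\phi_2(u,y)\,du+O(\varepsilon^2/k).
\end{equation*}
The first integral decays faster than any power of $k$. We conclude that, uniformly in $y$,
\begin{equation*}
\Lambda^i(y)-y=\varepsilon^2\big(\mathsf q_i(y)+\delta\,\mathsf m_i(f_0)(y)+O(1/k)\big).
\end{equation*}
For large $k$ this proves \eqref{goal} on any fixed compact subinterval of $I_i$.

If $y\in I_i$ has a sufficiently small distance $d$ from an endpoint, the curve does not meet $\supp\chi$. By \eqref{edge} it moves by $O(\varepsilon^2d^{-4}e^{-1/d})$, which is much less than $d^2$, so that $e^{-1/d}$ changes only by a bounded factor along it. Hence
\begin{equation*}
\Lambda^i(y)-y=\delta\varepsilon^2\mathsf m_i(f_0)(y)+O(\varepsilon^4d^{-10}e^{-2/d}),
\end{equation*}
and \eqref{goal} follows from \eqref{edge}. The curves with $y\notin I_i$ do not move.
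\end{proof}

We can now carry out Peixoto's argument within the class of surfaces.

\begin{thm}\label{thm_density}
Let $c\neq0$. The surfaces for which $c$ is a regular value of $p$ and $X$ is a Morse--Smale field on $Z$ are dense in $\mathfrak S$.
\end{thm}

\begin{proof}
Let $\mathcal U\subset\mathfrak S$ be open and nonempty. By Lemma~\ref{lem_hyperbolic}~(i) we may shrink $\mathcal U$ so that throughout $\mathcal U$ the value $c$ is regular, the zeros are hyperbolic, and the components of $Z$, the zeros, and the separatrices can be labeled continuously. Twists are always taken with $r$ so large and $t_0$ so small that they stay in $\mathcal U$.

Call an unstable separatrix \emph{captured} if its $\omega$-limit set is a sink or a hyperbolic closed orbit. For stable separatrices use the same definition with $-X$. A captured separatrix remains captured under small perturbations. We shrink $\mathcal U$ around a surface with the maximal number of captured separatrices. Then the remaining separatrices, which we call \emph{free}, are not captured for any surface in $\mathcal U$. Note that connections are free. In Steps 1--3 we show that there are no free separatrices.

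A \emph{trap} is a compact transversal interval which a return map sends into its interior. Traps persist under small perturbations, and each orbit through a trap is closed or spirals onto a closed orbit. By Lemma~\ref{lem_hyperbolic}~(ii), a free unstable separatrix cannot meet the interior of a trap. The same holds for stable separatrices and traps of $-X$.

\smallskip\noindent
{\it Step 1.} For all surfaces in $\mathcal U$ we prove:
\begin{itemize}
\item[(a)] no free separatrix spirals onto a closed orbit;
\item[(b)] there are no polycycles;
\item[(c)] if a component of $Z$ contains a closed orbit, then it contains one for a nonempty open subset of $\mathcal U$.
\end{itemize}
Let $\Gamma$ be a closed orbit or a polycycle with a return map $\Pi$, say on the left. It is defined on an interval $(0,y_1]$ of a short transversal over $D$, where $y=0$ is a point of $\Gamma$.

Suppose first that $\Pi(y_1)<y_1$. Apply a left twist at a point of $\Gamma$ just before the transversal, with boxes that miss the transversal. For small $t$ the return map $\Pi_t$ is still defined on $(0,y_1]$. For $y$ away from $0$ this follows by continuity. For small $y$ the orbit remains close to $\Gamma$ and on its left, since $X_t=X$ near the saddles and all boxes push to the left. We have $\Pi_t(0+)>0$ and $\Pi_t(y_1)<y_1$, so $[y_0,y_1]$ is a trap for all small $y_0>0$. A separatrix that met $(0,y_1)$ still does so for small $t$, and this proves (a). If $\Gamma$ is a polycycle, then the unstable separatrix that passed through $y=0$ now meets $(0,y_1)$. This is impossible, because it is free.

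If $\Pi(y)>y$ for some $y$, the same argument applies to $-X$. It remains to consider the case that $\Pi$ is the identity, so that the nearby orbits are closed. Choose one of them, and on it a point over $D$ whose projection lies neither in $\pi(\Gamma)$ nor in the projection of the transversal. A right twist at this point with small boxes preserves $\Gamma$ and leads to the first case. Thus we always obtain a trap for $X$ or $-X$, and (b) and (c) follow.

\smallskip\noindent
{\it Step 2.} Assume that there is a free separatrix, and choose $\Sigma\in\mathcal U$ with the maximal number of connections. Then some free separatrix is not a connection. Otherwise we start from a connection and follow its left successors. By (b) we reach a connection whose left successor is not a connection, and hence is captured. After a small left twist at a point of that connection, the corresponding unstable separatrix passes the saddle on the left and follows the captured one into the basin of its attractor. This is impossible for a free separatrix.

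Let $\ell$ be a free separatrix that is not a connection. Reversing time if necessary, we assume that it is unstable. By (a), (b), and Proposition~\ref{prop_flows}~(i), it accumulates at a recurrent point $z_0$. Moving $z_0$ along its orbit, we may assume that $\pi(z_0)$ lies in $D$ and not on the projection of a connection. By Proposition~\ref{prop_flows}~(iii) a stable separatrix $\ell'$ accumulates at $z_0$ as well. It is free and it is not a connection.

By symmetry we may assume that arbitrarily close to $z_0$ there are passages of $\ell$ to the right of passages of $\ell'$. Take a left twist at $z_0$ whose boxes miss all connections, and let $E$ be the exit side of the box around $z_0$. As $\Lambda_{t_0}(0)>0$, there are crossings $w$ of $\ell$ and $w'$ of $\ell'$ with $E$ such that
\begin{equation}\label{order}
w<w'<\Lambda_{t_0}(w).
\end{equation}

\smallskip\noindent
{\it Step 3.} We show that $\ell$ or $\ell'$ is a connection of $X_t$ for some $t\leq t_0$. Since the old connections persist, this contradicts the choice of $\Sigma$.

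Remove the zeros from the component of $z_0$ and pass to the universal covering, which is a plane. By the Poincar\'e--Bendixson theorem each lifted orbit is a properly embedded line that meets any transversal at most once. Choose points $z\in\ell$ and $z'\in\ell'$ so close to the saddles that they lie on these separatrices for all $t$. Fix a lift $\widetilde E$ of $E$, and lifts $\widetilde z,\widetilde z'$ whose orbits under $X$ cross $\widetilde E$ at $w$ and $w'$. Let $w(t)$ and $w'(t)$ be the points where the forward orbit of $\widetilde z$ and the backward orbit of $\widetilde z'$ under $X_t$ cross $\widetilde E$, if they do.

Each passage through a box displaces a forward orbit weakly to the left. Hence, outside the boxes, the perturbed orbit of $\widetilde z$ stays in the closed half-plane to the left of the unperturbed one. Similarly, the backward orbit of $\widetilde z'$ stays to the right of the unperturbed one. Thus
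\begin{equation}\label{compare}
w(t)\geq\Lambda_t(w)\geq w,\qquad w'(t)\leq w'.
\end{equation}
Let $\mathcal T$ be the set of all $t\in[0,t_0]$ for which both crossings exist and $w(t)<w'(t)$. For these $t$ both crossings lie in $[w,w']$. Hence $\mathcal T$ is relatively open. It contains $0$, and by \eqref{order} and \eqref{compare} it does not contain $t_0$. Choose $t_n\in\mathcal T$ with $t_n\to t_*\notin\mathcal T$. If the times needed to reach $\widetilde E$ remain bounded, then both crossings exist for $t_*$ and $w(t_*)=w'(t_*)$. In this case $\ell$ is a connection of $X_{t_*}$.

Otherwise we may assume that the time needed by $\widetilde z$ tends to infinity; the case of $\widetilde z'$ is analogous. Suppose that $\ell$ is not a connection of $X_{t_*}$. As it is free, (a), (b), and Proposition~\ref{prop_flows}~(i) and (ii) show that it crosses a closed transversal infinitely often. Take a closed one-form supported in a thin annulus around this curve, with integral one across the annulus, and nonnegative on $X_t$ for all $t$ near $t_*$. Its lift has a primitive. This primitive is nondecreasing along the orbits of $X_{t_n}$ for large $n$ and tends to infinity along the $X_{t_*}$-orbit of $\widetilde z$. By continuous dependence its values at the points $w(t_n)$ are unbounded. This is impossible, as $\widetilde E$ is compact. We have shown that there are no free separatrices.

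\smallskip\noindent
{\it Step 4.} Consider a component of $Z$ without zeros, which is a torus. Assume that it has no closed orbit for any surface in $\mathcal U$. Then it contains a recurrent point $z_0$ over $D$, whose forward orbit approaches $z_0$, say, from the right. Take a left twist at $z_0$ and let $z$ be the point $y=0$ of the exit side $E$. Its forward orbit has a crossing $w$ that satisfies \eqref{order} with $w'=0$. We repeat Step 3 with $w'(t)=0$ for all $t$. Unbounded times are excluded as before, since now every half-orbit crosses a closed transversal infinitely often. Thus $w(t_*)=0$ for some $t_*$, and the orbit of $z$ is closed; a contradiction.

By (c) we can therefore shrink $\mathcal U$ so that each component without zeros has a closed orbit for all surfaces in $\mathcal U$. Its complement in the torus is an annulus, so there are no recurrent points in such a component. The other components contain no connections, and by Proposition~\ref{prop_flows}~(iii) no recurrent points. After a small dilation all closed orbits are hyperbolic, and Proposition~\ref{prop_flows}~(iv) completes the proof.
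\end{proof}

\begin{cor}\label{cor_escape}
For a residual set of surfaces in $\mathfrak S$ the escape levels form an open and dense subset of $\R$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm_cdv} and~\ref{thm_density} a given $c\neq0$ is an escape level for an open and dense set of surfaces. Take the intersection over all rational $c\neq0$.
\end{proof}

\section{Spectral and scattering theory for critical $\delta$-shell interactions}\label{sec_main}

In this section we prove Theorem~\ref{main}. We first reduce the scattering problem for an arbitrary surface to the operator $P$ from Theorem~\ref{thm_effective}. Then we determine the spectral type for generic surfaces and for surfaces of revolution. Throughout we fix a cutoff $j$ and set $V=-i\alpha\cdot\nabla j$. This matrix function is smooth and has compact support in $\R^3\setminus\Sigma$.

\begin{thm}\label{thm_channels}
For every $\Sigma$ the wave operators $W_\pm$ and
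\begin{equation*}
W_\pm^\Sigma=\slim_{t\to\pm\infty}e^{itA}Je^{-itP}E_P^\ac
\end{equation*}
exist, and
\begin{equation*}
\mathcal H_\ac(A)=\ran W_\pm\oplus\ran W_\pm^\Sigma.
\end{equation*}
In particular, $\sigma_\ac(A)=\sigma(A_0)\cup\sigma_\ac(P)$. If $f\in\ran W^\Sigma_\pm$ and $O$ is a neighborhood of $\Sigma$, then $e^{-itA}f\to0$ in $L^2(\R^3\setminus O;\C^4)$ as $t\to\pm\infty$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop_pearson} with $B=A_0\oplus P$ and $\mathcal J(g,\psi)=jg+J\psi$. Then $\mathcal V(g,\psi)=Vg+R\psi$. The operator $R$ is of trace class and $V$ is $A_0$-compact. For bounded $\Delta$ we have $VE_{A_0}(\Delta)=V\chi(-i\nabla)E_{A_0}(\Delta)$ with some $\chi\in C_c^\infty(\R^3)$, and this operator is of trace class. The conditions on $\mathcal J^*\mathcal J$ and on $\mathcal J\mathcal J^*=j^2+JJ^*$ follow from Theorem~\ref{thm_effective}~(iii) and the $A_0$-compactness of $1-j$. The latter also allows us to omit $j$ in the limits. The last assertion holds because $j'J$ is compact for a cutoff $j'$ that equals one outside $O$, while $e^{-itP}E_P^\ac$ tends weakly to zero.
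\end{proof}

The next theorem says that a state with energy outside $[-m,m]$ cannot remain near the shell both in the past and in the future.

\begin{thm}\label{thm_dense}
For every $\Sigma$ the space $\ran W_++\ran W_-$ is dense in $\ran E_A(\R\setminus[-m,m])$. In particular, the spectrum of $A$ outside $[-m,m]$ is purely absolutely continuous.
\end{thm}

\begin{proof}
Both ranges reduce $A$. It is therefore enough to show that a vector $f$ vanishes if it is orthogonal to both ranges and its spectral measure $\mu$ has compact support in $\R\setminus[-m,m]$. We write $r(z)=(A-z)^{-1}$ and $r_0(z)=(A_0-z)^{-1}$, where $z=\lambda\pm i\varepsilon$.

\smallskip\noindent
{\it Step 1.} Let $\chi\in C_c^\infty(\R^3\setminus\Sigma)$. By interior elliptic regularity, $\phi\mapsto\chi\,\phi(A)f$ maps $L^2(\mu)$ boundedly into the $H^2$-functions supported in $\supp\chi$. Hence it is a Hilbert--Schmidt operator into $L^2(\R^3;\C^4)$. It follows that there are functions $u_\lambda\in L^2_{\rm loc}(\R^3\setminus\Sigma;\C^4)$ with $\int\|\chi u_\lambda\|^2d\mu(\lambda)<\infty$ for all such $\chi$ and
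\begin{equation}\label{expansion}
\phi(A)f=\int\phi(\lambda)\,u_\lambda\,d\mu(\lambda).
\end{equation}
The function $v_z=\|r(z)f\|^{-2}\,r(\bar z)r(z)f$ is the average of $u_s$ with respect to the measure $|s-z|^{-2}d\mu(s)$. By the differentiation theorem for Poisson integrals, $v_z\to u_\lambda$ in $L^2_{\rm loc}(\R^3\setminus\Sigma;\C^4)$ as $\varepsilon\to0$, for $\mu$-almost every $\lambda$. (The vector-valued statement follows from the scalar one applied to $\|\chi u_s-v\|$, with $v$ in a countable dense set.) From $A_0j-jA=V$ we obtain for $g\in C_c^\infty(\R^3;\C^4)$
\begin{equation}\label{identity}
(jv_z,g)=(Vv_z,r_0(z)g)+\frac{(r(z)f,\,jr_0(z)g)}{\|r(z)f\|^2}.
\end{equation}

\smallskip\noindent
{\it Step 2.} We claim that along a sequence $\varepsilon\to0$ the last term tends to zero for $\mu$-almost every $\lambda$. The quantity $\varepsilon\|r(z)f\|^2$ has a positive limit $\mu$-almost everywhere, and the limit is infinite almost everywhere with respect to the singular part of $\mu$. The explicit kernel of $r_0(z)$ shows that $\varepsilon\|r_0(z)g\|^2=|\Im(r_0(z)g,g)|$ stays bounded. This proves the claim for the singular part.

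For the absolutely continuous part we use $(r(z)f,r(z)W_\pm g)=0$. The last term in \eqref{identity} is thus bounded by $\|jr_0(z)g-r(z)W_\pm g\|/\|r(z)f\|$. By Plancherel's theorem
\begin{equation*}
\int_\R\varepsilon\|jr_0(z)g-r(z)W_\pm g\|^2d\lambda=2\pi\varepsilon\int_0^\infty e^{-2\varepsilon t}\|je^{\mp itA_0}g-e^{\mp itA}W_\pm g\|^2dt,
\end{equation*}
and the right side tends to zero as $\varepsilon\to0$. Along a sequence the integrand on the left tends to zero for Lebesgue almost every $\lambda$, and the claim follows.

\smallskip\noindent
{\it Step 3.} Let $G_{\lambda\pm i0}$ be the boundary values of the kernel of $r_0(z)$. We pass to the limit in \eqref{identity} for both signs and a countable dense set of functions $g$. For $\mu$-almost every $\lambda$ this gives
\begin{equation*}
ju_\lambda=G_{\lambda+i0}*(Vu_\lambda)=G_{\lambda-i0}*(Vu_\lambda).
\end{equation*}
Outside a fixed ball each component of $u_\lambda$ therefore solves the Helmholtz equation with wave number $\sqrt{\lambda^2-m^2}$ and satisfies both the outgoing and the incoming radiation condition. Hence it is $O(|x|^{-2})$, and by Rellich's lemma it vanishes outside that ball.

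By \eqref{expansion} the function $U(s,x)=(e^{sA}f)(x)$ vanishes for $x$ outside the ball and all $s\in\R$. In $\R\times(\R^3\setminus\Sigma)$ it solves $\partial_sU=(-i\alpha\cdot\nabla+m\beta)U$, and hence $(\partial_s^2+\Delta-m^2)U=0$. So $U$ is real analytic there and vanishes in $\R\times\Omega_-$. Since
\begin{equation*}
\big(i\alpha\cdot\nu+\tfrac12(\eta+\tau\beta)\big)\big(-i\alpha\cdot\nu+\tfrac12(\eta-\tau\beta)\big)=2I_4,
\end{equation*}
condition \eqref{jump} shows that the interior trace of $U(s,\cdot)$ vanishes too. By \eqref{decomposition} the differential equation then holds in all of $\R^4$. Analyticity gives $U=0$, and so $f=0$.
\end{proof}

\begin{cor}\label{cor_criteria}
For every $\Sigma$ the following assertions hold:
\begin{itemize}
\item[\rm (i)] Each of $W_\pm$ is complete if and only if $\sigma_\ac(P)=\emptyset$.
\item[\rm (ii)] If $\sigma_\ac(P)\subset[-m,m]$, then $S$ is unitary. Otherwise there is a state $g$ that satisfies \eqref{capture}.
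\end{itemize}
\end{cor}

\begin{proof}
Item (i) is immediate from Theorem~\ref{thm_channels}. With $\Delta=\R\setminus[-m,m]$, Theorems~\ref{thm_channels} and~\ref{thm_dense} give
\begin{equation*}
\ran E_A(\Delta)=\ran W_\pm\oplus\ran\big(W^\Sigma_\pm E_P(\Delta)\big).
\end{equation*}
The second summand is trivial if and only if $\sigma_\ac(P)\subset[-m,m]$. In this case $\ran W_+=\ran W_-$ and $S$ is unitary. Conversely, if $\|Sg\|=\|g\|$ for all $g$, then $\ran W_-\subset\ran W_+$, and Theorem~\ref{thm_dense} shows that the second summand is trivial. Finally, for every $g$ we have $W_-g=W_+Sg+f$ with $f\in\ran W_+^\Sigma$ and $\|f\|^2=\|g\|^2-\|Sg\|^2$. As $t\to+\infty$ the first part leaves $O$ and the second part concentrates in $O$. This proves \eqref{capture}.
\end{proof}

Now we turn to the spectral type of $P$, and to that of $A$ in the gap.

\begin{prop}\label{prop_mourre}
Let $c\neq0$ and $-c$ be escape levels, and let $\lambda=\lambda_0+c/\eta$. Then in a neighborhood of $\lambda$ the operator $P$ has no singular continuous spectrum and at most finitely many eigenvalues. The same is true for $A$ if $|\lambda|<m$.
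\end{prop}

\begin{proof}
The sets $\{p=c\}$ and $\{p=-c\}$ are disjoint. Hence there is a real function $k$, positively homogeneous of degree one, with $\pm\eta^{-1}H_pk>0$ on $\{p=\pm c\}$. Let $B\in\Psi^1$ be symmetric with principal symbol $kI_2$. Then $B$ is essentially self-adjoint, $e^{isB}$ preserves all Sobolev spaces, and all iterated commutators of $P$ with $B$ belong to $\Psi^0$. Therefore $s\mapsto e^{-isB}Pe^{isB}$ is smooth in norm. In local coordinates the principal symbol of $i[P,B]$ is
\begin{equation}\label{commutator}
\eta^{-1}\big((H_pk)\,\omega+p\,\{\omega,k\}+ip\,[\omega,b_0]\big),
\end{equation}
where $b_0$ is the part of order zero of the symbol of $B$.

The symbol $\eta^{-1}(p\omega-c)$ of $P-\lambda$ has a kernel only where $p=\pm c$, and there the kernel is spanned by a unit vector $v$ with $\omega v=\pm v$. Both $\{\omega,k\}$ and $[\omega,b_0]$ anticommute with $\omega$, because $\omega^2=1$. So the quadratic form of \eqref{commutator} at $v$ equals $\pm\eta^{-1}H_pk>0$. By compactness of $S^*\Sigma$ there is $L>0$ such that $i[P,B]+L(P-\lambda)^2$ has a positive definite principal symbol. Thus, for some $\delta>0$ and a compact operator $\mathcal K$,
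\begin{equation}\label{positive}
i[P,B]\geq2\delta-L(P-\lambda)^2+\mathcal K.
\end{equation}
Theorem~\ref{thm_mourre} now applies to $P$ on any open interval $\Delta\ni\lambda$ with $L|\Delta|^2\leq\delta$.

For $A$ we use the self-adjoint operator $\mathcal B=JBJ^*$. Its group $e^{is\mathcal B}=Je^{isB}J^*+1-JJ^*$ preserves $\dom A$, since $\ran J\subset\dom A$. With $A^\perp=(1-JJ^*)A(1-JJ^*)$, Theorem~\ref{thm_effective}~(ii) yields
\begin{equation*}
e^{-is\mathcal B}Ae^{is\mathcal B}=A^\perp+Je^{-isB}Pe^{isB}J^*+Re^{isB}J^*+Je^{-isB}R^*.
\end{equation*}
The operators $RB^l$ are bounded for $l\leq3$, and $RB$ is compact. Hence the regularity assumption of Theorem~\ref{thm_mourre} holds and $i[A,\mathcal B]-J\,i[P,B]\,J^*$ is compact. Assume in addition that $\overline\Delta\subset(-m,m)$ and put $E=E_A(\Delta)$. By Proposition~\ref{prop_pearson}~(i),
\begin{equation}\label{gap}
\phi(A)-J\phi(P)J^*\quad\text{is compact for all }\phi\in C_c((-m,m)).
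\end{equation}
In particular $(1-JJ^*)E$ is compact. So is $(P-\lambda)J^*E-J^*(A-\lambda)E=-R^*E$. Thus \eqref{positive} implies $E\,i[A,\mathcal B]E\geq\delta E$ up to a compact operator, and Theorem~\ref{thm_mourre} applies again.
\end{proof}

\begin{thm}\label{thm_generic}
Assume that $\Sigma$ is not a sphere and that its escape levels are dense in $\R$. Then assertions {\rm (i)--(iii)} of Theorem~\ref{main} hold. These assumptions are satisfied on a residual subset of $\mathfrak S$.
\end{thm}

\begin{proof}
The numbers $\lambda$ to which Proposition~\ref{prop_mourre} applies form an open and dense set. The eigenvalues of $P$ do not accumulate in this set. After removing them we obtain an open and dense set on which $P$ is purely absolutely continuous. Since $\Sigma$ is not a sphere, the interval $I_\Sigma=\sigma_\ess(P)$ has positive length, and therefore
\begin{equation*}
\sigma_\ac(P)=I_\Sigma.
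\end{equation*}
Theorem~\ref{thm_channels} gives $\sigma_\ac(A)=\sigma(A_0)\cup I_\Sigma$. In the same way $A$ is purely absolutely continuous on an open and dense subset of $(-m,m)$, and together with Theorem~\ref{thm_dense} this proves (i). Items (ii) and (iii) follow from Corollary~\ref{cor_criteria}, because \eqref{threshold} is equivalent to $I_\Sigma\subset[-m,m]$. The last statement follows from Corollary~\ref{cor_escape}, as the spheres form a closed nowhere dense subset of $\mathfrak S$.
\end{proof}

For the assertions on scattering only the ends of $I_\Sigma$ matter. This leads to a condition that can be checked for a given surface.

\begin{prop}\label{prop_explicit}
Assume that $a_\Sigma>0$ and that $|\kappa_1-\kappa_2|$ attains its maximum only at non-degenerate critical points. Then $\sigma_\ac(P)$ contains all points of $I_\Sigma$ that are sufficiently close to an endpoint, and assertions {\rm (ii)} and {\rm (iii)} of Theorem~\ref{main} hold.
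\end{prop}

\begin{proof}
The function $p$ attains its maximum $a_\Sigma/2$ at finitely many points of $S^*\Sigma$, and its Hessian there is negative definite. Near such a point we multiply the contact form $\xi\,dx$ by a positive function so that the Reeb vector at the point is orthogonal to the contact plane with respect to the Hessian. In Darboux coordinates, in which the form is $dz_3-z_2\,dz_1$, we then have
\begin{equation*}
p=a_\Sigma/2-q(z_1,z_2)-\mu z_3^2+O(|z|^3)
\end{equation*}
with a positive definite quadratic form $q$ and $\mu>0$. The contact vector field $\mathcal X=z_1\partial_1+z_2\partial_2+2z_3\partial_3$ is the projection of $H_k$ for a function $k$ that is homogeneous of degree one, and
\begin{equation*}
H_pk=-\mathcal Xp=2q+4\mu z_3^2+O(|z|^3)>0
\end{equation*}
for small $z\neq0$. Hence all $c$ slightly below $a_\Sigma/2$ are escape levels. The minima are treated in the same way. The claims now follow from Proposition~\ref{prop_mourre} and Corollary~\ref{cor_criteria} as in the previous proof.
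\end{proof}

In the last theorem we show that the conclusions of Theorem~\ref{thm_generic} cannot hold for all non-spherical surfaces.

\begin{thm}\label{thm_revolution}
Let $\Sigma$ be a surface of revolution. Then $P$ has pure point spectrum, $W_\pm$ are complete, and $S$ is unitary. The spectrum of $A$ in $[-m,m]$ is pure point, and every point of $I_\Sigma\cap(-m,m)$ lies in the closure of the set of eigenvalues.
\end{thm}

\begin{proof}
Let the $x_3$-axis be the axis of symmetry and let $\partial_\vartheta$ generate the rotations about it. By Theorem~\ref{thm_effective}~(iv) the operator $P$ commutes with $\mathcal L=-i\partial_\vartheta+\sigma_3/2$, whose eigenspaces span $L^2(\Sigma;\C^2)$. The principal symbol $\xi(\partial_\vartheta)$ of $\mathcal L$ vanishes only if $\xi$ is tangent to a meridian or $x$ lies on the axis. Meridians are lines of curvature and points on the axis are umbilics, so $p=0$ in both cases. By compactness, for each $\varepsilon>0$ there is $C_\varepsilon$ with
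\begin{equation*}
\eta^{-2}p^2\leq\varepsilon+C_\varepsilon\,\xi(\partial_\vartheta)^2/|\xi|^2.
\end{equation*}
If $\Delta_\Sigma$ denotes the Laplace--Beltrami operator, it follows that
\begin{equation*}
(P-\lambda_0)^2\leq2\varepsilon+C_\varepsilon\,\mathcal L(1-\Delta_\Sigma)^{-1}\mathcal L+\mathcal K_\varepsilon
\end{equation*}
with $\mathcal K_\varepsilon$ compact. On each eigenspace of $\mathcal L$ the middle term is compact. As $\varepsilon$ is arbitrary, $P-\lambda_0$ is compact on each eigenspace. Thus $P$ has pure point spectrum, and Corollary~\ref{cor_criteria} gives the statements on $W_\pm$ and $S$.

By \eqref{gap} and Theorem~\ref{thm_effective}~(iv), the operator $\phi(A)$ is compact on each eigenspace of the third component of the total angular momentum whenever $\phi\in C_c((-m,m)\setminus\{\lambda_0\})$. In each of these eigenspaces the spectrum of $A$ in $[-m,m]$ is therefore countable, and hence pure point. The last assertion follows from Theorem~\ref{known}~(ii).
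\end{proof}

\begin{remark}\label{rem_ellipsoid}
On an ellipsoid with semi-axes $l_1>l_2>l_3$ one has, in confocal coordinates $l_3^2\leq v\leq l_2^2\leq u\leq l_1^2$,
\begin{equation*}
|\kappa_1-\kappa_2|=l_1l_2l_3\,(u-v)\,(uv)^{-3/2}.
\end{equation*}
The derivative with respect to $v$ is negative, and the derivative with respect to $u$ has the sign of $3v-u$. The maximum is attained where $v=l_3^2$ and $u$ is as close as possible to $3l_3^2$. Near the ends of their ranges $u$ and $v$ are quadratic in the distance from the corresponding plane of symmetry, so the maximum is non-degenerate if $\sqrt3\,l_3\notin\{l_1,l_2\}$. By Proposition~\ref{prop_explicit} the wave operators are incomplete for all these ellipsoids, and \eqref{capture} holds once the ellipsoid is scaled down far enough. For ellipsoids of revolution of any size the wave operators are complete.
\end{remark}

\begin{remark}
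We do not know whether the exceptional set in Theorem~\ref{main}~(i) can carry singular continuous spectrum, and we do not claim that it has Lebesgue measure zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG96} W.~O.~Amrein, A.~Boutet de Monvel, and V.~Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}, Birkh\"auser, 1996.

\bibitem{ABZ96} S.~Aranson, G.~Belitsky, and E.~Zhuzhoma, \emph{Introduction to the Qualitative Theory of Dynamical Systems on Surfaces}, Amer. Math. Soc., 1996.

\bibitem{AMV14} N.~Arrizabalaga, A.~Mas, and L.~Vega, Shell interactions for Dirac operators, J. Math. Pures Appl. 102 (2014).

\bibitem{AMV15} N.~Arrizabalaga, A.~Mas, and L.~Vega, Shell interactions for Dirac operators: on the point spectrum and the confinement, SIAM J. Math. Anal. 47 (2015).

\bibitem{BBHP26} J.~Behrndt, B.~Benhellal, M.~Holzmann, and K.~Pankrashkin, Essential spectrum of singularly perturbed Dirac operators on bounded domains, arXiv:2611.17994.

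\bibitem{BEHL18} J.~Behrndt, P.~Exner, M.~Holzmann, and V.~Lotoreichik, On the spectral properties of Dirac operators with electrostatic $\delta$-shell interactions, J. Math. Pures Appl. 111 (2018).

\bibitem{BEHL19} J.~Behrndt, P.~Exner, M.~Holzmann, and V.~Lotoreichik, On Dirac operators in $\R^3$ with electrostatic and Lorentz scalar $\delta$-shell interactions, Quantum Stud. Math. Found. 6 (2019).

\bibitem{BH20} J.~Behrndt and M.~Holzmann, On Dirac operators with electrostatic $\delta$-shell interactions of critical strength, J. Spectr. Theory 10 (2020); arXiv:1612.02290.

\bibitem{BHMP20} J.~Behrndt, M.~Holzmann, A.~Mantile, and A.~Posilicano, Limiting absorption principle and scattering matrix for Dirac operators with $\delta$-shell interactions, J. Math. Phys. 61 (2020).

\bibitem{BHOP20} J.~Behrndt, M.~Holzmann, T.~Ourmi\`eres-Bonafos, and K.~Pankrashkin, Two-dimensional Dirac operators with singular interactions supported on closed curves, J. Funct. Anal. 279 (2020).

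\bibitem{B22} B.~Benhellal, Spectral properties of the Dirac operator coupled with $\delta$-shell interactions, Lett. Math. Phys. 112 (2022).

\bibitem{BP24} B.~Benhellal and K.~Pankrashkin, Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions, Pure Appl. Anal. 6 (2024); arXiv:2211.10264.

\bibitem{BCF26} W.~Borrelli, P.~Carimati, and D.~Fermi, On two-dimensional Dirac operators with critical delta-shell interactions, arXiv:2601.23053.

\bibitem{C20} Y.~Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree $0$ and an application to forced linear waves, Anal. PDE 13 (2020); arXiv:1804.03367.

\bibitem{CS20} Y.~Colin de Verdi\`ere and L.~Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree $0$, Comm. Pure Appl. Math. 73 (2020).

\bibitem{DES89} J.~Dittrich, P.~Exner, and P.~\v{S}eba, Dirac operators with a spherically symmetric $\delta$-shell interaction, J. Math. Phys. 30 (1989).

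\bibitem{DZ19} S.~Dyatlov and M.~Zworski, Microlocal analysis of forced waves, Pure Appl. Anal. 1 (2019).

\bibitem{G91} E.~Giroux, Convexit\'e en topologie de contact, Comment. Math. Helv. 66 (1991).

\bibitem{GS83} C.~Gutierrez and J.~Sotomayor, An approximation theorem for immersions with stable configurations of lines of principal curvature, Lecture Notes in Math. 1007, Springer, 1983, 332--368.

\bibitem{M81} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981).

\bibitem{OV18} T.~Ourmi\`eres-Bonafos and L.~Vega, A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions, Publ. Mat. 62 (2018).

\bibitem{PdM82} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.

\bibitem{P75} D.~B.~Pearson, An example in potential scattering illustrating the breakdown of asymptotic completeness, Comm. Math. Phys. 40 (1975).

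\bibitem{Pe62} M.~M.~Peixoto, Structural stability on two-dimensional manifolds, Topology 1 (1962).

\bibitem{RS79} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{S67} R.~T.~Seeley, Complex powers of an elliptic operator, Proc. Sympos. Pure Math. 10, Amer. Math. Soc., 1967.

\bibitem{T11} M.~E.~Taylor, \emph{Partial Differential Equations II}, second edition, Springer, 2011.

\end{thebibliography}
\end{document}
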